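# A short proof of the strong-coupling asymptotics for a δ-interaction on a loop, with sharp remainders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the two theorems of Exner and Yoshitomi on the operator $-\Delta-\beta\delta_\Gamma$, where $\Gamma$ is a planar loop and $\beta\to\infty$. The min–max constraints are imposed on the trace of a function on $\Gamma$. One completed square then replaces the spectral analysis of transverse operators. The proof needs only a $C^3$ curve and removes the logarithms from both remainders. A parity argument improves the error in the $n$th eigenvalue to the optimal $O(n^2\beta^{-2})$, uniformly over all negative eigenvalues.

## 1. Introduction

Let $\Gamma:\mathbb T=\mathbb R/L\mathbb Z\to\mathbb R^2$ be a closed Jordan curve, parametrized by arc length, with signed curvature $\gamma$. For $\beta>0$, let $H_\beta$ be the self-adjoint operator in $L^2(\mathbb R^2)$ with form

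$$q(f)=\int_{\mathbb R^2}|\nabla f|^2\,dx-\beta\int_\Gamma |f|^2\,ds,\qquad f\in H^1(\mathbb R^2).$$

This form is closed and bounded below, and $\sigma_{\rm ess}(H_\beta)=[0,\infty)$ [BEKS]. Let $N(\beta)$ be the number of negative eigenvalues, counted with multiplicity, and put

$$\lambda_n=\lambda_n(\beta)=\inf_{\substack{V\subset H^1(\mathbb R^2)\\ \dim V=n}}\ \max_{0\ne f\in V}\frac{q(f)}{\|f\|_{L^2}^2}.$$

By the min–max principle, $\lambda_n<0$ if and only if $n\le N(\beta)$, and in that case $\lambda_n$ is the $n$th eigenvalue of $H_\beta$. These are the only facts about $H_\beta$ that the proofs assume.

Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of

$$S=-\frac{d^2}{ds^2}-\frac{\gamma(s)^2}{4}\quad\text{in }L^2(\mathbb T).$$

### Previous results

For $C^4$ curves, Exner and Yoshitomi [EY, Theorems 1 and 2] proved that, as $\beta\to\infty$ with $n$ fixed,

$$\lambda_n=-\frac{\beta^2}4+\mu_n+O\Big(\frac{\log\beta}{\beta}\Big),\qquad N(\beta)=\frac{L\beta}{2\pi}+O(\log\beta).$$

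To my knowledge these are the best estimates in the literature for general $C^4$ loops. The recent paper [BKP], on piecewise $C^3$ curves with corners, still quotes the first in this form. For a circle, separation of variables gives the eigenvalue remainder $O(\beta^{-2})$ [ET]. Exner and Pankrashkin [EP, §2] record the optimality of the remainder for general loops as an open question. For $C^\infty$ curves, the counting problem is closely related to the spectrum of the logarithmic single-layer operator, for which very precise asymptotics are available [JKM].

The simplest earlier proof I know is that of [EY], summarized in [EP, §2]. It brackets $H_\beta$ between operators with separated variables in a shrinking strip of half-width $6\beta^{-1}\log\beta$. It compares two perturbed longitudinal operators with $S$. It then analyses transcendental equations to locate the lowest eigenvalues of two transverse operators and to bound a second transverse eigenvalue. The method of [PP] for the related Robin problem projects onto a transverse ground state, and also requires transverse spectral analysis.

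### What is new

Theorem A contains both theorems of [EY].

**Theorem A.** *Let $\Gamma$ be of class $C^3$. As $\beta\to\infty$:*

1. *for each fixed $n$, eventually $N(\beta)\ge n$, and $\lambda_n=-\frac14\beta^2+\mu_n+O(\beta^{-1})$;*
2. *$N(\beta)=\frac{L}{2\pi}\beta+O(1)$.*

The main contribution is the proof of this theorem, given in full in Section 2. It uses a strip of fixed width, and $S$ is the only auxiliary operator whose spectrum enters. No transverse eigenvalue problem is solved.

The idea is to expand $f$ in the eigenfunctions of $S$ and to require its first $n-1$ coefficients to vanish *on $\Gamma$*. These modes do not feel the interaction, so their energy is nonnegative. All the other modes are bounded below by completing one square.

Section 3, which is not needed for Theorem A, uses the same argument to answer the question of [EP] for loops.

**Theorem B.** *Let $\Gamma$ be of class $C^3$. There are constants $C,\beta_0$, depending only on $\Gamma$, such that*

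$$\Big|\lambda_n+\frac{\beta^2}4-\mu_n\Big|\le \frac{Cn^2}{\beta^2}\qquad\text{for all }\beta\ge\beta_0\text{ and }1\le n\le N(\beta).$$

*For the unit circle, neither the power of $\beta$ nor the power of $n$ can be improved.*

The change of variables in Step 1 is standard and is the one used in [EY]. Completing the square as in Step 3 is the classical device of Legendre and Jacobi. Constraints on traces are familiar from the Steklov problem.

**Conventions.** All forms are real, so we use real-valued functions. We write $\|\cdot\|$ for the norm of $L^2(\mathbb T)$, and $\varphi_1,\varphi_2,\dots$ for an orthonormal eigenbasis of $S$. Put

$$c=1+\tfrac14\max\gamma^2,\qquad m_n=\mu_n+c\ge1,\qquad E_n=\mu_n-\tfrac14\beta^2 .$$

Comparing $S$ with $-d^2/ds^2$ gives

$$\big|\mu_n-(2\pi\lfloor n/2\rfloor/L)^2\big|\le c. \tag{1}$$

Constants $C$ depend only on $\Gamma$. Throughout, $\beta\ge\beta_0$, where $\beta_0\ge4c$ is a sufficiently large constant depending only on $\Gamma$.

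## 2. Proof of Theorem A

### Step 1. Coordinates

Let $\nu$ be the unit normal, oriented so that $\nu'=\gamma\Gamma'$. Put

$$\Phi(s,u)=\Gamma(s)+u\nu(s),\qquad J=1+u\gamma(s),$$

so that $\Phi_s=J\Gamma'$ and $\Phi_u=\nu$. For some $a_0>0$, we have $J\ge\frac12$ on $\mathbb T\times[-a_0,a_0]$ and $\Phi$ is injective there. Indeed, if injectivity failed for every $a_0$, then pairs of distinct points with equal images would accumulate at a pair $(s,0),(s',0)$. Then $s=s'$ because $\Gamma$ is simple, contradicting the inverse function theorem at $(s,0)$.

Let $0<a\le a_0$ and $\Sigma=\Phi(\mathbb T\times(-a,a))$. For $f\in H^1(\mathbb R^2)$ put $F=J^{1/2}f\circ\Phi$, and write $F(u)=F(\cdot,u)$. On $\Sigma$ we have $f^2dx=F^2\,ds\,du$ and

$$|\nabla f|^2dx=\Big[J^{-2}\Big(F_s-\frac{u\gamma'}{2J}F\Big)^2+\Big(F_u-\frac{\gamma}{2J}F\Big)^2\Big]ds\,du .$$

The last square equals $F_u^2-\frac{\gamma^2}{4J^2}F^2-\partial_u\big(\frac{\gamma}{2J}F^2\big)$, and $|\gamma/(2J)|\le|\gamma|\le c$. Integrating, and discarding $|\nabla f|^2$ outside $\Sigma$, we obtain

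$$q(f)\ge\int_{-a}^a\Big(\|F_u\|^2+h_u(F(u))\Big)du-\beta\|F(0)\|^2-c\|F(a)\|^2-c\|F(-a)\|^2, \tag{2}$$

with equality if $f$ vanishes outside $\Sigma$. Here

$$h_u(\varphi)=\int_{\mathbb T}J^{-2}\Big[\Big(\varphi'-\frac{u\gamma'}{2J}\varphi\Big)^2-\frac{\gamma^2}{4}\varphi^2\Big]ds .$$

In particular $h_0$ is the form of $S$, and

$$p(\varphi):=h_0(\varphi)+c\|\varphi\|^2\ge\|\varphi'\|^2+\|\varphi\|^2 .$$

The coefficients of $\varphi'^2$, $\varphi\varphi'$ and $\varphi^2$ in $h_u$ have bounded $u$-derivatives of every order on $\mathbb T\times[-a_0,a_0]$. Hence there is a constant $A$, independent of $a$, with

$$|h_u(\varphi)-h_0(\varphi)|\le A|u|\,p(\varphi). \tag{3}$$

Now fix $a$, independently of $\beta$ and $n$, so that

$$Aa\le\tfrac12,\qquad c(a+a^2)\le1. \tag{4}$$

For $v\in H^1(-a,a)$ write

$$t(v)=\int_{-a}^a v'^2\,du-\beta v(0)^2-c\,v(a)^2-c\,v(-a)^2 .$$

Integrals without limits are taken over $u\in(-a,a)$.

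### Step 2. Upper bound

Let $\varepsilon=e^{-\beta a/2}$ and $v(u)=e^{-\beta|u|/2}-\varepsilon$. Then $v(\pm a)=0$, and direct integration gives

$$t(v)=-\frac\beta2+O(\beta\varepsilon),\qquad \int v^2=\frac2\beta+O(\varepsilon),\qquad \int|u|^rv^2\le\frac{2\,r!}{\beta^{r+1}}\quad(r=1,2). \tag{5}$$

Consider the $n$-dimensional space of functions $f$ that vanish outside $\Sigma$ and have $F=\varphi(s)v(u)$ with $\varphi\in\operatorname{span}(\varphi_1,\dots,\varphi_n)$. If $\|\varphi\|=1$, then $\|f\|_{L^2}^2=\int v^2$, and by (2) and (3),

$$q(f)=t(v)+\int h_u(\varphi)\,v^2\le t(v)+\int(\mu_n+Am_n|u|)\,v^2 .$$

Dividing by $\int v^2$ and using (5), we get

$$\lambda_n\le E_n+Cm_n/\beta\qquad\text{for all }n. \tag{6}$$

### Step 3. Two inequalities in one variable

First,

$$t(v)\ge c\int v^2\qquad\text{if }v(0)=0. \tag{7}$$

Indeed, Cauchy–Schwarz gives $v(u)^2\le a\int_0^av'^2$ on $[0,a]$. So $c\,v(a)^2+c\int_0^av^2\le\int_0^av'^2$ by (4). The same holds on $[-a,0]$.

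Second, let $g:[0,a]\to[0,1]$ be any $C^1$ function with $g(0)=0$ and $g(a)=1$. Then every $v\in H^1(-a,a)$ satisfies

$$t(v)\ge\int\Big(-\frac{\beta^2}4+W_g(|u|)\Big)v^2,\qquad\text{where }W_g=\frac{3\beta}{16}\,(\beta g-4g'). \tag{8}$$

To see this, put $w=\frac\beta2-\frac{3\beta}4g$ and integrate by parts:

$$0\le\int_0^a(v'+wv)^2=\int_0^av'^2-\frac\beta2v(0)^2-\frac\beta4v(a)^2-\int_0^a(w'-w^2)v^2 .$$

We have $\beta/4\ge c$, and $g^2\le g$ gives $w'-w^2\ge-\beta^2/4+W_g$. Adding the same inequality for $v(-u)$ proves (8).

### Step 4. Lower bound

Expand $F(s,u)=\sum_jv_j(u)\varphi_j(s)$. By (2), (3) and Parseval's identity,

$$q(f)\ge\sum_j\Big[t(v_j)+\int(\mu_j-Am_j|u|)\,v_j^2\Big]. \tag{9}$$

The series converges absolutely because $F\in H^1(\mathbb T\times(-a,a))$. By (4), the coefficient

$$\mu_j-Am_j|u|=(1-A|u|)m_j-c$$

is at least $-c$ and is nondecreasing in $j$.

Every $n$-dimensional subspace of $H^1(\mathbb R^2)$ contains an $f\neq0$ satisfying the $n-1$ linear conditions

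$$v_1(0)=\dots=v_{n-1}(0)=0 .$$

For this $f$, the terms of (9) with $j<n$ are nonnegative by (7). By (8), each term with $j\ge n$ is at least $M\int v_j^2$, where

$$M=E_n+\min_{0\le u\le a}\big(W_g(u)-Am_nu\big).$$

Since $\sum_{j\ge n}\int v_j^2\le\|f\|_{L^2}^2$, we get $q(f)\ge\min\{0,M\}\|f\|_{L^2}^2$. Thus $\lambda_n\ge\min\{0,M\}$. Consequently, for every $g$ as in Step 3,

$$\lambda_n<0\quad\Longrightarrow\quad\lambda_n\ge E_n+\min_{0\le u\le a}\big(W_g(u)-Am_nu\big). \tag{10}$$

### Step 5. Two choices of $g$

*Proof of part 1.* Fix $n$. By (6), $\lambda_n<0$ for large $\beta$, so $N(\beta)\ge n$. Take $g=(u/a)^3$ and write $y=\beta u$. Then

$$W_g(u)-Am_nu=\frac1\beta\Big[\frac{3}{16a^3}(y^3-12y^2)-Am_ny\Big].$$

The polynomial in brackets does not depend on $\beta$ and is bounded below for $y\ge0$. So (6) and (10) give $\lambda_n=E_n+O(\beta^{-1})$.

*Proof of part 2.* Take $g=u/a$. The function $E_n+W_g(u)-Am_nu$ is then affine. At $u=0$ it equals $E_n-\frac{3\beta}{4a}$. At $u=a$ it is at least $\frac12(E_n-c)-\frac{3\beta}{4a}$, because $Aa\le\frac12$ and $m_n=E_n+c+\beta^2/4$. If $\lambda_n<0$, then one of these endpoint values is negative by (10), so $E_n<c+\frac{3\beta}{2a}$.

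In the other direction, if $E_n\le0$ then $m_n\le c+\beta^2/4$, and (6) gives $\lambda_n\le E_n+C\beta$. Hence, with $C$ independent of $n$ and $\beta$,

$$E_n<-C\beta\quad\Longrightarrow\quad\lambda_n<0\quad\Longrightarrow\quad E_n<C\beta. \tag{11}$$

So $N(\beta)$ lies between the two numbers $\#\{n:\mu_n<\beta^2/4\pm C\beta\}$. By (1), these equal

$$\frac L\pi\sqrt{\beta^2/4\pm C\beta}+O(1)=\frac{L\beta}{2\pi}+O(1).$$

This proves Theorem A. ∎

The remainder in part 2 cannot be $o(1)$, since $N(\beta)$ is an integer.

## 3. Proof of Theorem B

The first-order error in (3) is odd in $u$, and we now exploit this. By Taylor's formula, after increasing $A$, we have for $|u|\le a_0$

$$|h_u(\varphi)-h_0(\varphi)-u\,b(\varphi,\varphi)|\le Au^2p(\varphi),\qquad |b(\varphi,\psi)|\le A\sqrt{p(\varphi)p(\psi)}, \tag{12}$$

where $b$ is a symmetric bilinear form independent of $u$. Put $B=A+2A^2$, and fix $a\le a_0$ so that (4) holds and $Ba^2\le\frac12$.

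**Upper bound.** The function $v$ in Step 2 is even, so $\int u\,b(\varphi,\varphi)v^2=0$. Using (12) in place of (3), and (5) with $r=2$, we obtain

$$\lambda_n\le E_n+Cm_n/\beta^2 .$$

**Lower bound.** Split $F=F^++F^-$ and $v_j=v_j^++v_j^-$ into even and odd parts in $u$. By parity,

$$\int u\,b(F,F)=\int2u\,b(F^+,F^-)\ge-\int\Big(2A^2u^2p(F^+)+\tfrac12p(F^-)\Big),$$

while $\int h_0(F)$ and $\int u^2p(F)$ have no mixed terms. Since $Au^2\le\frac12$ and $h_0-p=-c\|\cdot\|^2$, (12) gives

$$\int h_u(F)\ge\int\Big(h_0(F^+)-Bu^2p(F^+)-c\|F^-\|^2\Big).$$

Also $t(v_j)=t(v_j^+)+t(v_j^-)$. Odd functions vanish at $0$, so (7) gives $\sum_jt(v_j^-)\ge c\int\|F^-\|^2$. Thus the odd part can be discarded from (2), leaving

$$q(f)\ge\sum_j\Big[t(v_j^+)+\int(\mu_j-Bm_ju^2)(v_j^+)^2\Big].$$

This is (9) for the even part, with $Bu^2$ in place of $A|u|$. Since $Bu^2\le u^2/(2a^2)\le\frac12$, the argument of Step 4 shows that, for $n\le N(\beta)$,

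$$\lambda_n\ge E_n+\min_{0\le u\le a}\Big(W_g(u)-\frac{m_nu^2}{2a^2}\Big).$$

For such $n$, (11) gives $m_n\le\beta^2/4+C\beta+c$. Hence $\theta:=3m_n/\beta^2$ lies in $[0,1]$ if $\beta_0$ is large enough. Take

$$g=\theta\,(u/a)^2+(1-\theta)(u/a)^4.$$

With $y=\beta u$,

$$W_g(u)-\frac{m_nu^2}{2a^2}=\frac1{\beta^2}\Big[\frac{m_n}{16a^2}(y^2-72y)+\frac{3(1-\theta)}{16a^4}(y^4-16y^3)\Big]\ge-\frac{Cm_n}{\beta^2}.$$

So $|\lambda_n-E_n|\le Cm_n/\beta^2$. Since $m_n\le Cn^2$ by (1), the estimate of Theorem B follows.

**Optimality.** Let $\Gamma$ be the unit circle. Fix $n$ and put $\ell=\lfloor n/2\rfloor$, so that $\mu_n=\ell^2-\frac14$.

In each angular momentum sector, the interaction is a rank-one perturbation of a nonnegative form. Each sector therefore has at most one negative eigenvalue, and this eigenvalue increases with the modulus of the angular momentum. So, for large $\beta$, the eigenvalue $\lambda_n=-k^2$ belongs to angular momentum $\pm\ell$.

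Matching the modified Bessel functions $I_\ell(kr)$ and $K_\ell(kr)$ at $r=1$ gives the known condition $\beta I_\ell(k)K_\ell(k)=1$ [ET, §2.1]. By Theorem A, $k^2=\beta^2/4+O(1)$. The large-argument expansion of $I_\ell K_\ell$ [AS, 9.7.5] then gives

$$\frac{2k}{\beta}=2kI_\ell(k)K_\ell(k)=1-\frac{\mu_n}{2k^2}+\frac{3\mu_n(\mu_n-2)}{8k^4}+O(k^{-6}).$$

Raising this to the power $-2$ yields $\beta^2/4=k^2+\mu_n+\frac32\mu_nk^{-2}+O(k^{-4})$. Therefore

$$\lambda_n=-\frac{\beta^2}4+\mu_n+\frac{6\mu_n}{\beta^2}+O(\beta^{-4}).$$

The coefficient $6\mu_n$ is nonzero and grows like $n^2$, so neither power can be improved. ∎
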